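# Exact Parity Effect in Ultrasmall Superconducting Grains: A Crossover without a Critical Level Spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact fixed-number ground state of the reduced BCS model with equal level spacing $d$. We prove that, when the cutoff is removed at fixed bulk gap $\Delta$, the parity parameter $\Delta_{\rm ML}$ and the pair mixing of even and odd grains converge to positive, real-analytic functions of $d/\Delta$. For $d\ll\Delta$ we prove an asymptotic expansion to all orders and evaluate it one order beyond the known result: $\Delta_{\rm ML}=\Delta-d/2-(1/12+G/\pi^2)d^2/\Delta+\dots$, where $G$ is Catalan's constant. For $d\gg\Delta$ we prove the Matveev–Larkin logarithmic law and fix the constant under its logarithm.

---

Tunneling spectroscopy of single nm-scale Al grains [1] resolves the spectrum of a metal whose level spacing $d$ is comparable to its bulk gap $\Delta$. This is where Anderson [2] expected superconductivity to end. Von Delft, Golubev, Tichy and Zaikin [3] showed that the parity of the electron number matters in this regime. Their zero-temperature mean-field order parameter vanishes at $d_{c,e}=2e^\gamma\Delta$ for an even grain, and already at $d_{c,o}=d_{c,e}/4$ for an odd one. They left a detailed analysis of fluctuations open.

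Matveev and Larkin [4] addressed fluctuations through the ground state energies $E_n$ of $n$ electrons,

$$\Delta_{\rm ML}=E_{2m+1}-\tfrac12(E_{2m}+E_{2m+2}).\tag{1}$$

They found $\Delta-d/2$ for $d\ll\Delta$ and, with logarithmic accuracy, $d/[2\ln(d/\Delta)]$ for $d\gg\Delta$, and they expected a minimum in between. Numerical studies [5–8], including one based on Richardson's exact solution [9], show a smooth crossover and suggest a universal function of $d/\Delta$. Tian and Tang [10] proved $\Delta_{\rm ML}>0$ at finite cutoff. Yuzbashyan, Baytin and Altshuler [11], using Richardson's formal large-size expansion [12], computed the term linear in $d$ for any coupling and pointed to the higher terms as an open problem.

At finite cutoff smoothness is automatic, because the Hamiltonian is a finite matrix with a nondegenerate ground state. The real question is: *does a universal crossover exist when the cutoff is removed, and is it free of singularities?* To our knowledge neither statement has been proved.

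In this Letter we prove both, and we derive expansions at the two ends of the crossover with controlled remainders. The main observation is that the BCS ground state is also the ground state of every monotone combination of the conserved charges. Some of these combinations are much less sensitive to the cutoff than the Hamiltonian is.

***The model:*** We set $d=1$ except when stating results. As in Refs. [3,4], the even grain has no singly occupied level, and the odd grain has one, at the Fermi energy, which is blocked. As in Ref. [3], the interaction acts in a window centered on the Fermi energy; a fixed window is treated below. There are then $N$ pairs on $2N$ levels $j=\pm1,\dots,\pm N$, with

$$H=\sum_j2x_jn_j-\lambda B^\dagger B,\qquad x_j=-x_{-j}=j-\frac{1-\alpha}2\quad(j>0).\tag{2}$$

Here $B=\sum_jb_j$, the operator $b_j$ removes a pair from level $j$, and $n_j=b_j^\dagger b_j$. The even grain is $\alpha=0$ and the odd grain is $\alpha=1$. Intermediate $\alpha$ serves as an interpolation. The coupling is tied to the bulk gap by

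$$t\equiv1/\lambda=\ln(2N/\Delta),$$

and we write $s=\ln\Delta$. Below, $\gamma$ is Euler's constant, $\psi$ is the digamma function, and $\|\cdot\|$ is the $\ell^2$ or operator norm.

***Pair mixing:*** Reference [3] identified the population of pair states above the Fermi energy as the essence of superconductivity at fixed particle number. We measure it by

$$M_\alpha=2d\sum_{j>0}\nu_j,\qquad \nu_j=\langle n_j\rangle .$$

In bulk BCS theory $M_\alpha=\Delta$. In the theory of Ref. [3], $M_e\equiv M_0$ and $M_o\equiv M_1$ vanish beyond $d_{c,e}$ and $d_{c,o}$.

Let $W_\alpha$ be the ground state energy of (2) minus its value at $\lambda=0$. The noninteracting energies cancel in Eq. (1), and $\partial_\alpha W_\alpha=M_\alpha$ by the Hellmann–Feynman theorem. Hence

$$\Delta_{\rm ML}=W_1-W_0=\int_0^1M_\alpha\,d\alpha .\tag{3}$$

We shall prove three statements.

**(A)** For every $d/\Delta>0$ and $\alpha\in[0,1]$, the quantities $M_\alpha$ and $\Delta_{\rm ML}$ converge as $N\to\infty$. At fixed $d$ the limits are positive, real-analytic and strictly increasing in $\Delta$. They satisfy $M_o\le\Delta_{\rm ML}\le M_e$.

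**(B)** For $d/\Delta\to0$ the limit $M_\alpha/\Delta$ has an asymptotic expansion in powers of $d/\Delta$ to all orders, uniformly in $\alpha$. Its coefficients are polynomials in $\alpha$, and

$$M_\alpha=\Delta-\alpha d-\Big(\frac1{12}+\frac{2G\alpha}{\pi^2}\Big)\frac{d^2}\Delta+O\Big(\frac{d^3}{\Delta^2}\Big),\tag{4}$$

$$\Delta_{\rm ML}=\Delta-\frac d2-\Big(\frac1{12}+\frac G{\pi^2}\Big)\frac{d^2}\Delta+O\Big(\frac{d^3}{\Delta^2}\Big).\tag{5}$$

**(C)** For $T\equiv\ln(2d/\Delta)\to\infty$,

$$\frac{M_\alpha}d=\frac1{2T}+\frac{1-\partial_\alpha[\alpha\psi(1+\alpha)]}{2T^2}+O(T^{-3}),\tag{6}$$

$$\Delta_{\rm ML}=\frac d{2\ln(2e^{-\gamma}d/\Delta)}+O(d/T^3).\tag{7}$$

***Conserved charges and positivity:*** For a sequence $y$ define

$$(Dy)_j=\sum_{i\ne j}\frac{y_j-y_i}{x_j-x_i}=h_jy_j-(Ky)_j,$$

where $K_{ji}=1/(x_j-x_i)$ for $i\neq j$, $K_{jj}=0$, and $h_j=\sum_iK_{ji}$. Let $P_{ij}$ exchange the occupations of levels $i$ and $j$, and put

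$$Q_j=t(1-2n_j)-\sum_{i\ne j}\frac{1-P_{ij}}{x_j-x_i}.$$

We use three published facts.

1. The $Q_j$ commute, and $H=-\lambda\sum_jx_jQ_j+{\rm const}$ at fixed pair number [13].
2. They obey the operator identity $Q_j^2+(DQ)_j=t^2$ [14,15].
3. If the points $x_j$ are separated by at least $a$, then $\|K\|\le\pi/a$ [16].

By the Perron–Frobenius theorem, the ground state $\Psi$ is unique and has a positive amplitude $\Psi(S)$ on every pair configuration $S$. It is therefore an eigenvector of each $Q_j$. Its eigenvalues satisfy

$$q_j^2+(Dq)_j=t^2,\tag{8}$$

and particle–hole symmetry gives $q_{-j}=-q_j$. Positivity has three consequences.

(i) For any nondecreasing sequence $f_j$, the operator

$$A_f=-\sum_jf_jQ_j=t\sum_jf_j(2n_j-1)+\sum_{i<j}c_{ij}(1-P_{ij}),\qquad c_{ij}=\frac{f_j-f_i}{x_j-x_i},$$

has nonpositive off-diagonal elements. Its positive eigenvector $\Psi$ is thus a ground state, and the corresponding eigenvalue is concave in $t$. For $f_j={\rm sign}\,j$ the $t$-derivative of that eigenvalue is $2M_\alpha-2N$. Hence $M_\alpha$ is nondecreasing in $\Delta$.

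(ii) Moving a pair to a lower empty level increases $\Psi$. To see this, let $i<j$ and subtract the Schrödinger equations at $S\cup i$ and $S\cup j$. The difference $\Xi(S)=\Psi(S\cup i)-\Psi(S\cup j)$ obeys

$$(H'-E)\,\Xi=(x_j-x_i)\,[\Psi(S\cup i)+\Psi(S\cup j)].$$

Here $E$ is the ground state energy and $H'$ is the compression of $H$ to the subspace $P_{ij}=-1$. The spectrum of $H'$ lies strictly above $E$, and its off-diagonal elements are nonpositive. So $(H'-E)^{-1}$ has nonnegative elements and $\Xi\geq0$. In particular $\nu_j$ is nonincreasing in $j$, and $\nu_j\le\frac12$ for $j>0$.

(iii) For $j>0$, the mean and variance of $Q_j$ in the Fermi sea $S_0$ are

$$q_j^0=t-\sum_{i>0}\frac1{x_j+x_i},\qquad V_j=\sum_{i>0}\frac1{(x_j+x_i)^2}.$$

We have $\partial_tq_j=1-2\nu_j$. At fixed $N$, also $q_j\to0$ as $t\to0$, and $q_j-q_j^0\to0$ as $t\to\infty$. Therefore $q_j\ge0$, and

$$\varphi_j\equiv q_j-q_j^0=2\int_t^\infty\nu_j\,dt'$$

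is nonnegative and nonincreasing in $j$.

From now on $q^0$, $\varphi$ and $\nu$ are extended from $j>0$ as odd sequences. Subtract the Fermi-sea expectation of the operator identity from Eq. (8), and then differentiate in $t$. For $j>0$ this gives

$$(2q^0+\varphi+D)\varphi=V,\qquad(2q+D)\nu=\varphi .\tag{9}$$

***Bounds independent of the cutoff:*** In this and the next two sections, constants are uniform in large $N$, in $\alpha$, and in $s$ on any compact interval. Comparison with harmonic sums gives, for $j>0$,

$$\ln\frac j\Delta-1\le q_j^0\le\ln\frac{2(j+1)}\Delta,\qquad h_j\ge-\frac1j,\qquad V_j\le\frac2j .$$

For odd $y$ and even $w$, interchanging sums gives

$$\sum_{j>0}w_j(Dy)_j=\sum_{j>0}y_j\,[2h_jw_j-(Dw)_j],\qquad(Dw)_j=\sum_{0<i\ne j}\frac{2x_j(w_j-w_i)}{x_j^2-x_i^2}.\tag{10}$$

If $w\geq0$ is nonincreasing on $j>0$, then $(Dw)_j\le0$ there.

Let $\ell_j=\ln(e+j)$. We have $2q_j^0+2h_j\ge\ell_j$ except for a bounded number of levels. On those levels we use $\nu_j\le1$ and $\varphi_j^2-C\varphi_j\ge-C^2/4$. Testing Eqs. (9) against such a $w$ then yields

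$$\sum_{j>0}w_j\ell_j\varphi_j\le\sum_{j>0}w_jV_j+Cw_1,\qquad\sum_{j>0}w_j\ell_j\nu_j\le\sum_{j>0}w_j\varphi_j+Cw_1 .\tag{11}$$

First take $w$ to be the indicator of $j\le J$ and use that $\varphi$ is monotone. Next take $w=\ell^{-3/2}$ in the first inequality and $w=\ell^{-1/2}$ in the second. The results are

$$\varphi_j\le C/j,\qquad\sum_{j>0}\ell_j^{1/2}\nu_j\le C.\tag{12}$$

Thus high levels contribute uniformly little to $M_\alpha$.

***Removing the cutoff:*** Choose $f_j={\rm sign}(j)\,\ell_{|j|}^{1/2}$ in (i), and let

$$F=\sum_{j>0}f_j(n_j+1-n_{-j})\ge0 .$$

After dropping a scalar, $A\equiv A_f$ satisfies $A(t+z)=A(t)+2zF$. Let $e(t)$ be its lowest eigenvalue. Concavity and (12) give $e(t)-e(t-1)\le2\langle F\rangle_{t-1}\le C$. Since $A(t-1)\ge e(t-1)$, we obtain

$$2F\le A(t)-e(t)+C.\tag{13}$$

We claim that $A$ has a spectral gap independent of $N$. Let $\Xi\perp\Psi$ be a real normalized eigenvector with excitation energy $\Gamma\le1$, and put $R=\Xi/\Psi$. Then

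$$\Gamma=\sum_{\{S,S'\}}c_{ij}\,\Psi(S)\Psi(S')\,[R(S)-R(S')]^2,\tag{14}$$

where $S'$ differs from $S$ by moving one pair between $i$ and $j$.

By (13) we can choose $\Lambda$, independent of $N$, so that both $\Psi$ and $\Xi$ have weight at least $15/16$ on $\mathcal C=\{S:F(S)\le\Lambda\}$. The size of $\mathcal C$ is bounded. Any $S\in\mathcal C$ is joined to $S_0$ within $\mathcal C$ by dropping its excited pairs into holes one at a time. Along this path $c_{ij}$ is bounded below, and $\Psi\ge\Psi(S)$ by (ii). Equation (14) therefore gives

$$\sum_{S\in\mathcal C}[\Xi(S)-R(S_0)\Psi(S)]^2\le C\Gamma .$$

The restrictions of $\Xi$ and $\Psi$ to $\mathcal C$ have overlap at most $1/16$ in modulus, so the left side exceeds $\frac12$. Hence $\Gamma\ge\Gamma_0>0$.

On the circle $|E'-e|=\Gamma_0/2$, the gap and (13) bound $\|F^{1/2}(A-E')^{-1}F^{1/2}\|$ uniformly. The Neumann series for $(A+2zF-E')^{-1}$ then converges in a disk of $z$ independent of $N$. In that disk the rank-one ground state projector $\Pi(z)$ is analytic and $F^{1/2}\Pi(z)F^{1/2}$ is bounded. Since $\sum_{j>0}n_j\le F$, the functions $\nu_j(s)$ and $M_\alpha(s)$ are analytic and uniformly bounded in a complex neighborhood of every compact real interval.

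It remains to identify the limit. As $N\to\infty$,

$$q_j^0\to T+\psi(j+\alpha),\qquad h_j\to\psi(j)-\psi(j+\alpha),\qquad V_j\to\psi'(j+\alpha).\tag{15}$$

By (12), any subsequential limit of $\varphi$ lies in $\ell^2$ and solves the first of Eqs. (9) with these coefficients. The difference $\delta$ of two such limits $\varphi,\hat\varphi$ obeys

$$(2q^0+h+\varphi+\hat\varphi)\,\delta=K\delta .$$

For small $\Delta$ the coefficient on the left exceeds $2\pi$ in modulus, while $\|K\|\le\pi$. Thus $\delta=0$, and $\varphi_j$ converges for small $\Delta$.

Because $\partial_s\varphi_j=2\nu_j$, Vitali's theorem now gives convergence of $\nu_j$ and $\varphi_j$ for *all* $\Delta$. By (12) and (3), $M_\alpha$ and $\Delta_{\rm ML}$ converge too, and their limits are analytic. The limits are nonnegative and nondecreasing in $\Delta$, and (C) will show that they are not constant. They are therefore strictly increasing and positive. Finally, $W_\alpha$ is concave in $\alpha$, so $M_\alpha$ is nonincreasing in $\alpha$. This proves (A).

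***Choice of window:*** Suppose instead that the same levels $-N,\dots,N$ interact for all three electron numbers in Eq. (1). By particle–hole symmetry, $\Delta_{\rm ML}$ then changes by $\lambda/2+\mathcal D$. Here $\mathcal D\ge0$ is the energy gained by coupling one more empty level, at $X=N+\frac12$, to the $\alpha=0$ system.

Let $b$ be the pair operator of that level and $\lambda'=\lambda(1+\lambda/X)$. Then

$$\lambda(B+b)^\dagger(B+b)\le\lambda'B^\dagger B+(\lambda+X)\,b^\dagger b .$$

The enlarged system thus has energy at least $\min\{\mathcal E_N,\ \mathcal E_{N-1}+X-\lambda\}$, where $\mathcal E_k$ is the $k$-pair ground state energy of (2) at coupling $\lambda'$.

In the $(N-1)$-pair ground state, some level with $x_j\le N/3+1$ has $\langle n_j\rangle\le\frac34$. Applying $b_j^\dagger$ gives a trial state, which shows that $\mathcal E_N-\mathcal E_{N-1}\le2x_j+4\lambda'\|B\|<X-\lambda$ for large $N$. Hence $\mathcal D\le(\lambda'-\lambda)\langle B^\dagger B\rangle_{\lambda'}$.

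The Cauchy–Schwarz inequality, applied to particles above and holes below the Fermi energy, gives $\langle B^\dagger B\rangle\le CN(1+M_0)$. So $\mathcal D=O(\lambda^2)$, and both windows have the same limit. From now on $N=\infty$.

***Small grains:*** Put $T_j=T+\ln j$. For $T\ge6$ we have $2q_j^0+2h_j\ge T_j$ for every $j>0$. Then (11) holds with $T_j$ in place of $\ell_j$ and with $C=0$. Taking for $w$ an indicator, $1/j$, $T_j^{-2}$ and $T_j^{-1}$ gives, uniformly in $T$,

$$\varphi_j=O(1/j),\qquad\sum\frac{\varphi_j}j,\ \ \sum\frac{\varphi_j}{T_j},\ \ \sum\nu_j=O(T^{-1}),\qquad\sum\frac{\nu_j}j=O(T^{-2}),$$

with sums over $j>0$. By (15), both $2q_j+2h_j$ and $2q_j^0+\varphi_j+2h_j$ equal $2T_j+O(1/j)$.

For $w_j=T_j^{-k}$ with $k=1,2$ we have

$$|w_i-w_j|\le k\,|\ln(i/j)|\,(1+|\ln(i/j)|)^{k+1}\,T_j^{-k-1},$$

so $(Dw)_j=O(T_j^{-k-1})$. Use (10) with $(y,k)=(\nu,1)$ and with $(y,k)=(\varphi,2)$. The interchange of sums is allowed because $\sum y_jw_j\ell_j<\infty$ in both cases. Equations (9) become

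$$\sum\frac{\varphi_j}{T_j}=M_\alpha+O(T^{-3}),\qquad\sum\frac{\psi'(j+\alpha)}{T_j^2}=2\sum\frac{\varphi_j}{T_j}+O(T^{-3}).$$

Now $\sum1/(jT_j^2)=1/T+\gamma/T^2+O(T^{-3})$. Inserting the series for $\psi'$ also gives

$$\sum_{j>0}\Big[\psi'(j+\alpha)-\frac1j\Big]=1-\gamma-\partial_\alpha[\alpha\psi(1+\alpha)].$$

Equation (6) follows. Integrating over $\alpha$ and using $\psi(2)=1-\gamma$ gives Eq. (7). This proves (C).

***Large grains:*** We first construct an approximate solution of Eq. (8), in the spirit of Refs. [11,12,17], and then prove that it is close to the exact one.

At $N=\infty$, Eq. (8) states that $q^2+Dq$ is independent of $j$. Sums over $i$ are taken symmetrically, and a divergent $j$-independent constant is dropped. The passage to this limit is justified by dominated convergence, since $|q_j|\le C\ell_{|j|}$.

Put $\epsilon=1/\Delta$, $\xi=\epsilon x=\sinh\theta$ and $\langle\xi\rangle=\cosh\theta$. Let $\mathcal S_c$ be the smooth functions that are $O(e^{-c|\theta|})$ together with all their $\theta$-derivatives. For odd $u\in\mathcal S_1$, or for $u=\theta$, define

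$$k(\xi,\xi')=\frac{2[\xi u(\xi)-\xi'u(\xi')]}{\xi^2-\xi'^2}.$$

Then $(Du)_j=\epsilon\sum_{i>0}k(\xi_j,\xi_i)-\epsilon u'(\xi_j)$, where $u'=du/d\xi$. The Euler–Maclaurin formula gives

$$Du\sim D_0u-\epsilon u'-\epsilon\alpha\frac u\xi-\sum_{l\ge1}\epsilon^{2l+1}\beta_l\,\mathcal L_lu .\tag{16}$$

Here $D_0u=\int_0^\infty k\,d\xi'$ and $\mathcal L_lu=\partial_{\xi'}^{2l}k(\xi,0)\in\mathcal S_2$. The coefficients are $\beta_l=\mathcal B_{2l+1}(\frac{1+\alpha}2)/(2l+1)!$, with $\mathcal B_l$ the Bernoulli polynomials.

The remainder at any order $m\ge3$ is bounded by $C\epsilon^m\int_0^\infty|\partial_{\xi'}^mk|\,d\xi'=O(\epsilon^m\langle\xi\rangle^{-2})$. To check this, split the integral at $\xi'=|\xi|/2$. Up to logarithms, the integrand is $O(\langle\xi\rangle^{-2}\langle\xi'\rangle^{1-m})$ below that point and $O(\langle\xi'\rangle^{-1-m})$ above it.

From

$$\frac{d\xi'}{\xi-\xi'}=\frac12\Big[\coth\frac{\theta-\theta'}2-\tanh\frac{\theta+\theta'}2\Big]d\theta'$$

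one finds $D_0\theta={\rm const}-\theta^2$. So $u_0=\theta$ solves the leading equation. For decaying $u$ we have $D_0u=-\mathcal Hu$, where $\mathcal Hu={\rm PV}\!\int u(\xi')\,d\xi'/(\xi-\xi')$. Substituting $\sum_m\epsilon^mu_m$ gives the recursion

$$(2\theta-\mathcal H)u_m=\rho_m\equiv u_{m-1}'+\alpha\frac{u_{m-1}}\xi+\sum_{l\ge1}\beta_l\mathcal L_lu_{m-1-2l}-\sum_{0<l<m}u_lu_{m-l},\tag{17}$$

where terms with a negative index are absent. For even $\rho$, the equation $(2\theta-\mathcal H)u=\rho$ is solved by

$$u=\frac{\theta U+\frac12\mathcal HU}{2\cosh\theta},\qquad U=\frac{\rho\cosh\theta}{\theta^2+\pi^2/4},\qquad\mathcal HU={\rm PV}\!\int\frac{U(\theta')\,d\theta'}{\sinh(\theta-\theta')}.\tag{18}$$

Indeed, $Y=(\theta-i\pi/2)/\cosh\theta$ is holomorphic in the upper half of the $\xi$ plane. The decaying holomorphic function with boundary value $\frac12Y(\mathcal HU-i\pi U)$ has imaginary part $-\pi u$, so its real part is $\mathcal Hu$. Comparing real parts gives the equation.

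At first order we obtain $u_1=r+\alpha p\in\mathcal S_1$, with

$$r=\frac{g(\theta)}{2\cosh\theta},\qquad g(\theta)=\int_0^\infty\frac{\sin k\theta\,dk}{\cosh(\pi k/2)},\qquad p=\frac{1-{\rm sech}\,\theta}{2\sinh\theta}.$$

The term $r$ follows from (18) by Fourier transformation. The term $p$ is checked directly, using $\mathcal H\,{\rm sech}\,\theta=2\theta\,{\rm sech}\,\theta$.

The convolution in (18) preserves $\mathcal S_{3/4}$. By induction, $\rho_m$ and $u_m$ lie in $\mathcal S_{7/4}$ for $m\ge2$, and they are polynomials in $\alpha$.

Fix $L\ge5$ and set $\tilde q=\sum_{m\le L}\epsilon^mu_m$. For small $\epsilon$ we have $\tilde q/\theta\ge\frac12$, and

$$\tilde q^2+D\tilde q={\rm const}+\rho,\qquad\rho=O(\epsilon^{L+1}\langle\xi\rangle^{-7/4}),\qquad\|x\rho\|\le C\epsilon^{L-1/2}.\tag{19}$$

***The remainder:*** Constants now depend only on $L$, unless stated otherwise. For each fixed $\Delta$, Eqs. (12) and (15) give $\delta\equiv q-\tilde q=O(1/j)$. Subtracting the two equations gives

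$$(q+\tilde q+D)\,\delta=-\rho .\tag{20}$$

No additive constant appears, because every other term is in $\ell^2$. We prove $\|x\delta\|\le C\epsilon^{L-2}$ in four steps.

*Step 1: high levels.* Adjoin a point $x_0=0$, and mark operators on the enlarged set by $+$. For $j>0$ we have $0\le h_j^+=h_j+1/x_j\le2$. Thus $D$ and $D^+$ both have norm at most $C_0=2\pi+2$. For odd $y$, direct substitution gives

$$x\,Dy=D^+(xy).\tag{21}$$

So $D$ obeys the same bound in the norm $\|xy\|$.

Let $\mathcal Q$ be $q+\tilde q$ or $2\tilde q$. Choose $C_1$ so that $|\mathcal Q|\ge2C_0$ for $|x|>C_1\Delta$. In that region, the equation $(\mathcal Q+D)y=\sigma$ is a contraction equation for $y$ in both norms. Hence, if $y\in\ell^2$ is odd and $x\sigma\in\ell^2$, then $xy\in\ell^2$ and

$$\|xy\|\le C\big(\|x\sigma\|+\|xy\|_{|x|\le C_1\Delta}\big).\tag{22}$$

In particular $x\delta\in\ell^2$.

*Step 2: the even grain.* For $\alpha=0$ we have $h=0$. Symmetrizing, and using $\sum_j\delta_j=0$, gives $\sum_jx_j\delta_j(K\delta)_j=-\frac12\|\delta\|^2$. Multiplying (20) by $x\delta$ therefore yields

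$$\sum_j\big[x_j(q_j+\tilde q_j)+\tfrac12\big]\delta_j^2=-\sum_jx_j\delta_j\rho_j .$$

Since $x(q+\tilde q)\ge0$, we conclude that $\|\delta\|\le2\|x\rho\|$. This is a positive-commutator estimate of the type introduced by Mourre [18].

*Step 3: a linear estimate for all $\alpha$.* Let $J=2\tilde q+D$, $J^+=2\tilde q+D^+$ and $\mu=1/(1+\xi^2)$. The divided difference of $x\mu$ between two points is $\mu_i\mu_j(1-\xi_i\xi_j)$. For even $\zeta\in\ell^2$ this gives

$$\sum x\mu\,\zeta\,J^+\zeta=\sum\mu\Big[x(2\tilde q+h^+)+\tfrac12\mu(1-\xi^2)\Big]\zeta^2-\tfrac12\Big(\sum\mu\zeta\Big)^2 .$$

For large $\Delta$ the square bracket is at least $\frac14$. Its second term ensures this for $|\xi|\le\frac12$, and its first term does so elsewhere. Since $|x|\mu^{1/2}\le\Delta$,

$$\|\mu^{1/2}\zeta\|\le4\Delta\|J^+\zeta\|\qquad\text{whenever }\sum\mu\zeta=0.\tag{23}$$

The remaining direction is handled by an approximate zero mode. Differentiating (16) and (17) in $\alpha$ at fixed $x$ gives

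$$J\,\partial_\alpha\tilde q=\tilde q/x+O(\epsilon^3\langle\xi\rangle^{-7/4}).$$

Define the even sequence

$$v=1-2x\,\partial_\alpha\tilde q={\rm sech}\,\theta+O(\epsilon\langle\xi\rangle^{-3/4}).$$

By (21) and $D^+1=0$, it satisfies $\|J^+v\|\le C\epsilon^{3/2}$. Moreover $v_0=1$, $\sum\mu v>0$ and $\|v\|\le C\Delta^{1/2}$.

Write $x\delta=\kappa v+\zeta$ with $\sum\mu\zeta=0$. Since $x\delta$ vanishes at the added point, $\kappa=-\zeta_0$. Equations (21) and (23) give

$$|\kappa|\le\|\mu^{1/2}\zeta\|\le4\Delta\|xJ\delta\|+C\epsilon^{1/2}|\kappa| .$$

For small $\epsilon$ the last term can be absorbed. Combining the result with (22), we obtain

$$\|x\delta\|\le C\Delta^{3/2}\|xJ\delta\| .\tag{24}$$

*Step 4: continuation in $\alpha$.* By (20), $J\delta=-\rho-\delta^2$. Suppose that $\sup|\delta_j|\le\epsilon^2$. Then (19) and (24) give $\|x\delta\|\le C\epsilon^{L-2}$, and hence $\sup|\delta_j|\le C\epsilon^3<\epsilon^2/2$.

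The supposition holds at $\alpha=0$ by Step 2. Also, $\sup|\delta_j|$ is continuous in $\alpha$, because the Hellmann–Feynman theorem gives $|\partial_\alpha q_j|\le2V_j$ at every $N$. The supposition therefore holds on all of $[0,1]$, and

$$\sum_j|\delta_j|\le C\|x\delta\|\le C\epsilon^{L-2}.\tag{25}$$

We now return to $M_\alpha$. From $\partial_s\varphi_j=2\nu_j$ and (15),

$$\int_{s_1}^{s_2}M_\alpha\,ds=\sum_{j>0}\,[q_j(s_2)-q_j(s_1)+s_2-s_1].$$

Take $|s_2-s_1|\le1$. Replace $q$ by $\tilde q$ using (25), and apply the Euler–Maclaurin formula to the sum over $j\le n$, whose integral runs up to $x=n+\alpha/2$. Then let $n\to\infty$.

The integral of $u_0$, together with $ns$, contributes $\Delta-\alpha s/2$. The integral of $\epsilon u_1$ contributes $-\alpha s/2$, because $\xi u_1\to\alpha/2$. The integrals of the higher $u_m$ converge. The right side is thus the increment of

$$\Delta-\alpha s+\sum_{m=2}^La_m(\alpha)\,\epsilon^{m-1},\tag{26}$$

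up to $O(\epsilon^{L-2})$. The $a_m$ are polynomials, and

$$a_2=\int_0^\infty u_2\,d\xi-\tfrac12\mathcal B_2\Big(\frac{1+\alpha}2\Big)=\int_0^\infty u_2\,d\xi+\frac1{24}-\frac{\alpha^2}8 .\tag{27}$$

Since $M_\alpha$ is monotone in $s$, it lies between the backward and forward difference quotients of its integral. With step $\epsilon^{L/2}$, this shows that $M_\alpha$ equals the $s$-derivative of (26) up to $O(\epsilon^{L/2-2})$. As $L$ is arbitrary, the expansion to all orders follows.

***The second-order coefficient:*** By (17),

$$Z\equiv\rho_2\cosh\theta=(\partial_\theta r-r^2\cosh\theta)+\alpha\Big(\partial_\theta p+\frac r{\sinh\theta}\Big)+\frac{\alpha^2}{4\cosh\theta}.$$

Integrating (18) gives

$$\int_0^\infty u_2\,d\xi=\frac14\int_{-\infty}^\infty\frac{|\theta|-\ln|\tanh\frac\theta2|}{\theta^2+\pi^2/4}\,Z\,d\theta=-\frac1{2\pi}{\rm Im}\int_{-\infty}^\infty\frac{\ln(-i\tanh\frac\theta2)}{\theta-i\pi/2}\,Z\,d\theta .$$

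Shift the contour to $\theta=\tau+i\pi/2$, passing below the pole at $\tau=0$. On this line the logarithm equals $-i\,{\rm gd}\,\tau$, where ${\rm gd}\,\tau=\int_0^\tau{\rm sech}$. Also

$$g=\frac1\tau-i\chi(\tau),\qquad\chi(\tau)=\int_0^\infty\frac{2\cos k\tau}{e^{\pi k}+1}\,dk,\qquad\chi(0)=\frac{2\ln2}\pi .$$

We find $Z=Z_++iZ_-$, with $Z_+$ real and even and $Z_-$ real and odd:

$$Z_+=\tau\,\partial_\tau\Big[\frac\alpha{\tau\sinh2\tau}-\frac\chi{2\tau\sinh\tau}\Big],$$

$$Z_-=-\partial_\tau\frac1{2\tau\sinh\tau}-\frac{\chi^2-\tau^{-2}+\alpha^2}{4\sinh\tau}+\alpha\Big[\frac\chi{\sinh2\tau}-\partial_\tau\frac1{2\cosh\tau}\Big].$$

The even part gives a finite-part integral (FP), which we integrate by parts. The odd part gives half the residue of $Z_-\,{\rm gd}\,\tau/\tau$. The result is

$$\int_0^\infty u_2\,d\xi=\frac1{2\pi}\,{\rm FP}\!\int_{-\infty}^\infty\frac{\chi-\alpha\,{\rm sech}\,\tau}{\tau\sinh2\tau}\,d\tau+\frac{1+\chi(0)^2+\alpha^2}8-\frac{\alpha\chi(0)}4 .$$

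To evaluate the first integral, use ${\rm FP}\!\int\cos k\tau\,d\tau/(\tau\sinh2\tau)=-2\ln(2\cosh\frac{\pi k}4)$ and substitute $y=e^{-\pi k/2}$:

$${\rm FP}\!\int\frac{\chi\,d\tau}{\tau\sinh2\tau}=-\frac8\pi\int_0^1\frac{y\,[\ln(1+y)-\frac12\ln y]}{1+y^2}\,dy=-\frac\pi6-\frac{\ln^22}\pi .$$

The second integral is

$${\rm FP}\!\int\frac{{\rm sech}\,\tau\,d\tau}{\tau\sinh2\tau}=\frac12\,{\rm FP}\!\int\frac{d\tau}{\tau\sinh\tau}-\frac12\int\frac{1-{\rm sech}\,\tau}{\tau^2}\,d\tau=-\ln2-\frac{4G}\pi .$$

All logarithms cancel, leaving

$$\int_0^\infty u_2\,d\xi=\frac1{24}+\frac{2G\alpha}{\pi^2}+\frac{\alpha^2}8 .$$

By (27), $a_2=\frac1{12}+2G\alpha/\pi^2$. This gives Eqs. (4) and (5) and completes the proof of (B).

***Discussion:*** The critical spacings of Ref. [3] leave no singularity of any order in the exact $M_e$, $M_o$ or $\Delta_{\rm ML}$. The ordering found there does survive: an odd grain never has more pair mixing than an even one. By analyticity, the inequalities in (A) are strict except possibly at isolated values of $d/\Delta$. The difference behaves as

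$$M_e-M_o\simeq d+\frac{2G}{\pi^2}\frac{d^2}\Delta\quad(d\ll\Delta),\qquad M_e-M_o\simeq\frac{\pi^2d}{12\ln^2(d/\Delta)}\quad(d\gg\Delta).$$

The ratio $M_o/M_e$ thus tends to one at both ends of the crossover and is positive throughout. In mean-field theory it vanishes on the whole interval $d_{c,o}<d<d_{c,e}$.

The minimum expected in Ref. [4] also follows. The ratio $\Delta_{\rm ML}/\Delta$ is positive and continuous, tends to one from below as $d/\Delta\to0$, and diverges as $d/\Delta\to\infty$. It therefore attains a minimum, strictly between zero and one, at a finite level spacing. The constant $2e^{-\gamma}$ in Eq. (7) is the asymptotic value of a parameter that was fitted as about $1.35$ at finite cutoff and finite $d/\Delta$ [5,8].

These results concern zero temperature and equally spaced levels. We have not shown that the series in (B) converges, nor that the minimum is unique, and we have no closed formula for $d\sim\Delta$.

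In conclusion, the even–odd effect in the reduced BCS model has a cutoff-independent limit that is analytic at every level spacing. Both of its asymptotic regimes are now controlled, including the $d^2/\Delta$ correction to the parity parameter.
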